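\documentclass[letterpaper,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Coupling Threshold for Synchronization by Disordered Driving Forces\\ in Large Oscillator Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that random phases in the driving forces can make a chaotic array of pendula periodic and partly synchronous. We prove that such states exist and are stable, and we determine how they depend on the size of the array. For $N^d$ pendula in $d=1$ or $2$ dimensions, the coupling needed is of order $(\ln N)^{2/d}$. This order is sharp, and it lies far below the order $N^2$ required by spectral-gap arguments. Above the threshold the averaged cross correlation tends to one, and we find its leading correction. If the phases are balanced in blocks, a coupling independent of $N$ suffices. The theory rests on a stability condition for one pendulum, which we verify at the standard parameters for an explicit range of disorder.
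\end{abstract}
\maketitle

Chains and lattices of damped, driven pendula describe Josephson junction arrays and other extended nonlinear media, and they are a standard testing ground for synchronization and for the control of chaos \cite{Pikovsky}. For any method of control in such a system, one needs to know whether it keeps working as the array grows.

Disorder is one such method. Braiman et al.~removed chaos from pendulum arrays by making the lengths unequal \cite{Braiman}, and impurities \cite{Weiss} and random shortcuts \cite{Qi} have similar effects. Brandt, Dellen, and Wessel left the pendula identical and randomized the phases of the driving forces \cite{Brandt}. Their simulations showed periodic motion, with cross correlations of up to $0.72$ in a chain of $50$ pendula and $0.95$ in a $16\times16$ lattice. Chac\'on and Mart\'{\i}nez explained the effect by an approximate equation for a single collective coordinate \cite{Chacon}. We take from them the idea that the disorder acts through a weakened effective drive.

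General theories do not decide when this reduction is valid. Master stability functions \cite{Pecora} extend to oscillators with small mismatches \cite{Sun}, but here the mismatches are of order one. Strong-coupling theorems \cite{Hale} rely on the spectral gap of the network, and so require a coupling of order $N^2$ in an array of side $N$. Periodic states have been constructed uniformly in $N$ for weakly anharmonic chains driven at one site \cite{Garrido}, where the response is localized.

Here, we give a criterion for the validity of the reduction that holds for every phase pattern and every array size, and that is necessary and sufficient up to a constant factor. For independent random phases it yields a coupling threshold of order $(\ln N)^{2/d}$, above which synchrony becomes perfect as $N\to\infty$. At the pendulum parameters of Ref.~\cite{Brandt}, we establish both sides of this threshold without any unproved assumption when the phases cover at least $60\%$ of the circle, but not all of it.

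We consider $M=N^d$ pendula at the sites $n\in\{1,\ldots,N\}^d$, with $d=1$ or $2$ and $N\ge2$:
\begin{equation}
\ddot\theta_n+\gamma\dot\theta_n+\sin\theta_n+\kappa(L\theta)_n
=\tau'+\tau\sin(\omega t+\varphi_n).
\label{array}
\end{equation}
The boundaries are free, so $(L\theta)_n=\sum_{m\sim n}(\theta_n-\theta_m)$ is a sum over the neighbors of $n$ inside the array. We allow any $\gamma,\tau,\omega>0$ and any $\kappa\ge1/2$, and we put $T=2\pi/\omega$. The \emph{standard parameters} are
\begin{equation}
\gamma=0.75,\quad \tau'=0.7155,\quad \tau=0.4,\quad \omega=0.25 .
\label{standard}
\end{equation}
For these values, simulations find chaos both in an isolated pendulum and in the array with $\kappa=1/2$ and equal phases \cite{Braiman,Brandt}.

We compare the array with one pendulum whose drive is reduced by a factor $s\in(0,1)$,
\begin{equation}
\ddot\Theta+\gamma\dot\Theta+\sin\Theta=\tau'+s\tau\sin\omega t .
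\label{reduced}
\end{equation}
A solution $\Theta$ is called \emph{admissible} if it has period $pT$ modulo $2\pi$, for some integer $p\ge1$, and if the master stability equation
\begin{equation}
\ddot x+\gamma\dot x+(\cos\Theta+\lambda)x=0
\label{hill}
\end{equation}
is asymptotically stable for every $\lambda\ge0$. Librations, rotations, and subharmonic orbits are all allowed. Below, $K$ and $c$ denote positive constants that may change from line to line. They may depend on the pendulum parameters, on $\Theta$, and on the distribution of the phases, but never on $N$, on $\kappa$, or on the sample of phases.

The relevant measure of a phase pattern is a local average of $e^{i\varphi_n}$. The matrix
\begin{equation}
A=(1+\kappa L)^{-1}=\int_0^\infty e^{-t}e^{-t\kappa L}\,dt
\label{A}
\end{equation}
has nonnegative entries and unit row sums. We define
\begin{equation}
h_n=\sum_m A_{nm}e^{i\varphi_m}-s,\qquad D=\max_n|h_n| ,
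\end{equation}
and write $V=\min(\kappa^{d/2},M)$ for the effective number of sites in the average. Note that $D$ can be small even when neighboring phases are very different.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\Theta$ be admissible. There is a $D_0>0$, independent of $N$ and $\kappa$, such that the following holds for all phases.}

\emph{(a) If $D\le D_0$, Eq.~(\ref{array}) has a solution $\theta_n=\Theta+u_n$ in which each $u_n$ has period $pT$ and $|u_n|\le KD$. This solution is exponentially stable, at a rate independent of $N$ and $\kappa$.}

\emph{(b) For any $D$, every solution of Eq.~(\ref{array}) satisfies $|\theta_n(t)-\Theta(t)|\ge cD$ for some $n$ and some $t$ in every time interval of length $T$.}
\medskip

The main step is to bound the linear response at each site separately. For $x=\sum_j\hat x_je^{ij\Omega t}$ with $\Omega=\omega/p$, let $\|x\|^2=\sum_j(1+j^2)|\hat x_j|^2$. This Sobolev norm obeys $\max|x|\le K\|x\|$ and $\|xy\|\le K\|x\|\|y\|$. For arrays of such functions, set $\|u\|_\infty=\max_n\|u_n\|$ and $\|u\|_2^2=\sum_n\|u_n\|^2$. The linearized operator is
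\[
P=\partial_t^2+\gamma\partial_t+\cos\Theta+\kappa L .
\]

\noindent\textbf{Lemma 1.} \emph{$P$ is invertible on $pT$-periodic functions, with $\|P^{-1}g\|_2\le K\|g\|_2$ and $\|P^{-1}g\|_\infty\le K\|g\|_\infty$.}
\medskip

\emph{Proof.} Suppose that $\ddot y+\gamma\dot y+[q(t)+W]y=0$, where $W\ge0$ is a constant symmetric matrix. For $\alpha>0$, put $\mathcal E=|\dot y+\gamma y/2|^2+y\cdot(\alpha+W)y$. Differentiation gives
\begin{equation}
\dot{\mathcal E}=-\gamma\mathcal E
+2\Big(\dot y+\frac\gamma2y\Big)\cdot\Big(\alpha+\frac{\gamma^2}4-q\Big)y .
\label{lyap}
\end{equation}
For Eq.~(\ref{hill}) and $\alpha=1$, the last term is at most $K\mathcal E/\sqrt{1+\lambda}$, so $\dot{\mathcal E}\le-\gamma\mathcal E/2$ for large $\lambda$. On the remaining compact range of $\lambda$, the monodromy matrix is continuous and has spectral radius below one. Hence there is a $\nu>0$ such that, for all $\lambda\ge0$, the norm $[(1+\lambda)x^2+\dot x^2]^{1/2}$ is multiplied by at most $Ke^{-\nu t}$ over any time span $t$.

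Let $S_\lambda g$ be the periodic solution of Eq.~(\ref{hill}) with right-hand side $g$. By variation of constants, its $L^2$ norm is at most $K(1+\lambda)^{-1/2}$ times that of $g$. Applying this also to the differentiated equation, we get
\begin{equation}
\|S_\lambda g\|\le K(1+\lambda)^{-1/2}\|g\| .
\label{S}
\end{equation}
Expansion in eigenvectors of $L$ now proves invertibility and gives
\begin{equation}
\|u\|_2^2+\kappa\sum_{n\sim m}\|u_n-u_m\|^2\le K\|Pu\|_2^2 ,
\label{energy}
\end{equation}
which contains the first bound.

We next show that
\begin{equation}
\|u_n\|^2\le KV^{-1}\|Pu\|_2^2 .
\label{point}
\end{equation}
The eigenvalues of $\kappa L$ are
\begin{equation}
\lambda_\mu=4\kappa\sum_{i=1}^d\sin^2\frac{\pi\mu_i}{2N}\ge\frac{4\kappa|\mu|^2}{N^2},
\label{eig}
\end{equation}
with $\mu\in\{0,\ldots,N-1\}^d$. The normalized eigenvectors are products of cosines, with squared entries at most $2^d/M$. For $R\ge1$, the fraction of eigenvalues not exceeding $R$ is at most $(N^{-1}+\sqrt{R/4\kappa})^d\le KR/V$, because $d\le2$.

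Put $\zeta_j=1-j^2\Omega^2+i\gamma j\Omega$ and $R_j=1+2j^2\Omega^2$. We have $|\zeta_j+\lambda|^2\ge cR_j$ for all $\lambda\ge0$, and $|\zeta_j+\lambda|\ge\lambda/2$ for $\lambda>R_j$. Using the first inequality for $\lambda_\mu\le R_j$ and the second on the shells $2^iR_j<\lambda_\mu\le2^{i+1}R_j$, we obtain
\begin{equation}
\sum_m\big|(\zeta_j+\kappa L)^{-1}_{nm}\big|^2
\le\frac{2^d}{M}\sum_\mu\frac1{|\zeta_j+\lambda_\mu|^2}\le\frac KV ,
\label{row}
\end{equation}
uniformly in $j$. The function $f=Pu+(1-\cos\Theta)u$ satisfies $\|f\|_2\le K\|Pu\|_2$ and $\hat u_j=(\zeta_j+\kappa L)^{-1}\hat f_j$. The Cauchy--Schwarz inequality then gives Eq.~(\ref{point}).

If $\kappa\ge N^2$, then $V=M$ and Eq.~(\ref{point}) proves the second bound. Otherwise we localize with a weight, in the manner of Combes and Thomas \cite{Combes}. Fix a site $a$ and a number $\eta\in(0,1]$, and let
\[
w_n=\sum_{a'}\big(1+\eta^2|n-a'|^2/\kappa\big)^{-2}.
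\]
Here $a'$ runs over $a$ and all its images under repeated reflection in the planes $n_i=1/2$ and $n_i=N+1/2$. Thus $w$ satisfies the free boundary conditions. Since the first two derivatives of $(1+|x|^2)^{-2}$ are bounded by a multiple of the function itself,
\[
|w_n-w_m|\le\frac{K\eta}{\sqrt\kappa}\,w_m\quad(m\sim n),\qquad
|Lw|\le\frac{K\eta^2}{\kappa}\,w ,
\]
with $K$ independent of $\eta$. Let $Pu=g$ and $U_n=w_nu_n$. Then
\begin{align*}
(PU)_n-w_ng_n={}&\kappa(Lw)_nu_n\\
&+\kappa\sum_{m\sim n}(w_n-w_m)(u_m-u_n).
\end{align*}
We have $w_m(u_m-u_n)=U_m-U_n+(w_n-w_m)u_n$, so Eq.~(\ref{energy}) yields $\|PU-wg\|_2\le K\eta\|PU\|_2$. Fixing $\eta$ small, we get $\|PU\|_2\le2\|wg\|_2$.

There is one image in each cell of side $N>\sqrt\kappa$, so $w_n\le K$. Unfolding the images gives $\sum_nw_n\le K\kappa^{d/2}=KV$. Hence $\|wg\|_2^2\le KV\|g\|_\infty^2$. Since $w_a\ge1$, Eq.~(\ref{point}) applied to $U$ gives $\|u_a\|\le K\|g\|_\infty$. \hfill$\square$
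\medskip

\emph{Proof of Theorem 1.} With $\theta=\Theta+u$, Eq.~(\ref{array}) becomes
\begin{equation}
Pu=\xi-Q(u),\qquad
\xi_n=\tau\,\mathrm{Im}\big[(e^{i\varphi_n}-s)e^{i\omega t}\big],
\label{u}
\end{equation}
where $Q(x)=\sin(\Theta+x)-\sin\Theta-x\cos\Theta$. The force $\xi$ is not small, but $b=A\xi=\tau\,\mathrm{Im}(he^{i\omega t})$ is. Write $P=J+1+\kappa L$, where $J=\partial_t^2+\gamma\partial_t+\cos\Theta-1$. Then $Pb=Jb+\xi$, so the linear response is
\begin{equation}
v=P^{-1}\xi=b-P^{-1}Jb .
\label{v}
\end{equation}
By Lemma 1, $\|v\|_\infty\le KD$ and $\|v\|_2\le K\sqrt M\Delta$, where $\Delta^2=M^{-1}\sum_n|h_n|^2$.

For $\|x\|,\|y\|\le1$, the power series of $Q$ gives $\|Q(x)-Q(y)\|\le K(\|x\|+\|y\|)\|x-y\|$. For small $D_0$, the map $u\mapsto v-P^{-1}Q(u)$ is therefore a contraction of the ball $\|u\|_\infty\le2\|v\|_\infty$. Its fixed point is the required solution. It satisfies $\|u-v\|_2\le KD\|u\|_2$, and hence
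\begin{equation}
\|u\|_2\le K\sqrt M\Delta,\qquad\|u-v\|_2\le KD\sqrt M\Delta .
\label{l2}
\end{equation}

A deviation $y$ from this solution obeys $|(Py)_n|\le(KD+|y_n|)|y_n|$. The norm $(|y|^2+\kappa\,y\cdot Ly+|\dot y|^2)^{1/2}$ dominates every $|y_n|$, and solutions of $Py=0$ decay in this norm like $Ke^{-\nu t}$. Variation of constants and Gronwall's inequality give decay at rate $\nu/2$, provided that $D_0$ and the initial norm are below fixed constants. This proves (a).

For (b), apply $A$ to Eq.~(\ref{u}):
\[
b=u+A\big[\ddot u+\gamma\dot u+\sin(\Theta+u)-\sin\Theta-u\big].
\]
Multiply by $[1-\cos\omega(t-t_0)]e^{-i\omega t}$ and integrate over $[t_0,t_0+T]$. The left side gives $\tau Th_n/2i$. On the right, integration by parts produces no boundary terms, and the result is at most $K\max_{m,t}|u_m(t)|$ in modulus. \hfill$\square$
\medskip

We now draw the phases independently and uniformly from $[-k\pi,k\pi]$, as in Ref.~\cite{Brandt}. The mean of $e^{i\varphi_n}$ is then
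\begin{equation}
s=\frac{\sin k\pi}{k\pi}.
\label{sinc}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Let $0<k<1$, and let $\Theta$ be admissible for this $s$. For every sufficiently small $\varepsilon>0$ there are constants $K_\pm>0$ such that the following statements hold with probability tending to one as $N\to\infty$.}

\emph{(a) If $\kappa\ge K_+(\ln N)^{2/d}$, the stable periodic state of Theorem 1 exists, and $|\theta_n-\Theta|\le\varepsilon$ for all $n$ and $t$.}

\emph{(b) If $\kappa\le K_-(\ln N)^{2/d}$, no solution satisfies $\max_n|\theta_n-\Theta|\le\varepsilon$ throughout a forcing period.}
\medskip

The obstruction in (b) is a rare region \cite{Griffiths} in which the phases happen to be nearly equal. Let $A_\eta=(1+\kappa L/\eta)^{-1}$, which again has nonnegative entries and unit row sums.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $k,\eta,\delta\in(0,1]$. There is a site $a$ with $(A_\eta\cos\varphi)_a\ge1-\delta$, except with probability at most}
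\begin{equation}
3\exp\big(-Me^{-K\kappa^{d/2}}\big).
\label{rare}
\end{equation}

\emph{Proof.} The function $f_n=|n-a|^2$ obeys $-Lf\le2d$, also at the boundary. Since $A_\eta=1-(\kappa/\eta)A_\eta L$, we have $(A_\eta f)_a\le2d\kappa/\eta$. Row $a$ of $A_\eta$ thus has weight at most $\delta/4$ outside the cube of side $2r+1$ centered at $a$, where $r=\lceil(8d\kappa/\eta\delta)^{1/2}\rceil$. It therefore suffices that $\cos\varphi_n\ge1-\delta/2$ throughout this cube, an event of probability at least $e^{-K\kappa^{d/2}}$. If $N\ge2r+1$, the array contains at least $M/(4r+2)^d$ disjoint cubes, and independence gives the bound after enlarging $K$. If $N<2r+1$, the bound exceeds one for large $K$. \hfill$\square$
\medskip

\emph{Proof of Theorem 2.} Equation (\ref{row}) with $j=0$ states that $\sum_mA_{nm}^2\le K/V$. We apply Hoeffding's inequality \cite{Hoeffding} to the real and imaginary parts of each $h_n$, and we also compute its variance. This gives
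\begin{equation}
\Pr(D\ge\delta)\le4Me^{-c\delta^2V},\qquad\mathbb E\,\Delta^2\le K/V .
\label{hoeffding}
\end{equation}
For fixed $\delta$, the probability tends to zero if $K_+$ is large, and Theorem 1(a) gives (a). If $K_-$ is small, then $Me^{-K\kappa^{d/2}}\ge\sqrt N$ in case (b). Lemma 2 with $\eta=1$ and $\delta=(1-s)/2$ shows that $D\ge(1-s)/2$ with probability tending to one. Theorem 1(b) then gives (b). \hfill$\square$
\medskip

A locking threshold that grows with the system is familiar from phase oscillators with random frequencies \cite{Strogatz}. In a chain, that growth can be removed by arranging the frequencies in blocks of zero sum \cite{Ikeda}. The analogous remedy works here in both dimensions.

\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that the array is tiled by cubes of side $l$, in each of which $e^{i\varphi_n}$ has mean $s$. Then $D\le Kl/\sqrt\kappa$. For admissible $\Theta$, the state of Theorem 1 therefore exists whenever $\kappa\ge Kl^2$, regardless of $N$.}
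\medskip

For example, if $l$ is even, one may give the phase $\arccos s$ to a randomly chosen half of each cube and the opposite phase to the rest.

\emph{Proof.} The kernel of $e^{-tL}$ is a sum, over mirror images, of products of the one-dimensional kernels $e^{-2t}I_m(2t)$, where $I_m$ is the modified Bessel function. These kernels have unit sum, decrease with $|m|$, and are at most $K/\sqrt t$. Their total variation is thus at most $K/\sqrt t$. Equation (\ref{A}) gives $\sum_{m\sim m'}|A_{nm}-A_{nm'}|\le K/\sqrt\kappa$. In $h_n=\sum_mA_{nm}(e^{i\varphi_m}-s)$ we may subtract from $A_{nm}$ its mean over the cube containing $m$. The discrete Poincar\'e inequality $\sum_m|f_m-\bar f|\le Kl\sum_{m\sim m'}|f_m-f_{m'}|$, applied in each cube, completes the proof. \hfill$\square$
\medskip

We turn to the standard parameters. Here we can verify admissibility, and we can exclude a much wider class of motions below the threshold. Call a solution \emph{confined} if $|\theta_n|\le\pi/2$ for all $n$ during some time interval of length $2T$. During this time no pendulum rises above the horizontal.

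\medskip\noindent\textbf{Theorem 4.} \emph{Assume the values in Eq.~(\ref{standard}).}

\emph{(a) For $0<s\le0.51$, and thus for $0.6\le k<1$, there is an admissible orbit of period $T$ with $0.29<\Theta<1.3$.}

\emph{(b) For independent phases and $0<k\le1$, the probability that any confined solution exists is bounded by an expression of the form (\ref{rare}). For $k\le0.06$ there is no confined solution at any $N$ or $\kappa$.}

\emph{(c) Let $N$ be even, and let the phases be $0,\pi,\pi,0,0,\pi,\pi,0,\ldots$ in the chain, or the sum of two such sequences, one for each coordinate, in the lattice. Then for every $\kappa\ge1/2$ there is a confined, exponentially stable state of period $T$.}
\medskip

Parts (a) and (b), together with Theorem 2(a), give the unconditional form of our main result. \emph{At the standard parameters and for $0.6\le k<1$, the coupling at which a stable, confined, periodic state appears is of order $(\ln N)^{2/d}$.} At $\kappa=1/2$, the probability of such a state is exponentially small in the number of pendula. Part (c) shows that correlated phases avoid this size limit even at $\kappa=1/2$.

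\emph{Proof.} Let $\theta_*=\arcsin\tau'=0.797\ldots$ and $c_*=\cos\theta_*=0.6986\ldots\,$. For $\Theta=\theta_*+x$, Eq.~(\ref{reduced}) reads
\begin{align*}
\ddot x+\gamma\dot x+c_*x&=s\tau\sin\omega t+F(x),\\
F(x)&=\tau'(1-\cos x)+c_*(x-\sin x).
\end{align*}
The left side multiplies the $j$th harmonic by $z_j=c_*-j^2/16+3ij/16$. For $|j|=0,1,2,3$, we have $\mathrm{Re}\,z_j>0$ and $|z_j|>0.698$, $0.663$, $0.584$, $0.5787$, respectively. For $|j|\ge4$, we have $|\mathrm{Im}\,z_j|\ge0.75$. Hence
\begin{equation}
|z_j+\lambda|^{-1}<1.73\quad\text{for all $j$ and all $\lambda\ge0$}.
\label{symbol}
\end{equation}
We use the submultiplicative norm $\sum_j|\hat x_j|$. On the ball of radius $1/2$, the norm of $F$ and its Lipschitz constant are at most
\begin{align*}
\tau'(\cosh\tfrac12-1)+c_*(\sinh\tfrac12-\tfrac12)&<0.107,\\
\tau'\sinh\tfrac12+c_*(\cosh\tfrac12-1)&<0.463 .
\end{align*}
The response to the drive has norm $s\tau/|z_1|<0.31$. Since $0.31+1.73\times0.107<1/2$ and $1.73\times0.463<1$, the contraction principle gives a periodic solution with $|x|\le1/2$.

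Along this solution, $q=\cos\Theta$ lies in $[0.26,1]$. With $\alpha=0.49$ we have $|\alpha+\gamma^2/4-q|\le0.371$, and Eq.~(\ref{lyap}) gives
\begin{equation}
\dot{\mathcal E}\le-(0.75-0.371/0.7)\,\mathcal E=-0.22\,\mathcal E
\label{decay}
\end{equation}
for every $W\ge0$. This proves (a), because $s$ decreases with $k$ and equals $0.504\ldots$ at $k=0.6$.

In (c), every site has exactly $d$ neighbors that are driven with the opposite sign. Put $\theta_n=\theta_*+x(t)$ where $e^{i\varphi_n}=1$, and $\theta_n=\theta_*+x(t+T/2)$ elsewhere. Then Eq.~(\ref{array}) reduces to the scalar problem above, with $s=1$ and with $z_j$ replaced by $z_j+2d\kappa$ for odd $j$. The bound (\ref{symbol}) still applies, and $\tau/|z_1+2d\kappa|<0.25$. The same contraction gives $|x|\le1/2$. Stability against all small perturbations follows from Eq.~(\ref{decay}) with $q=\mathrm{diag}(\cos\theta_n)$ and $W=\kappa L$.

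For (b), suppose that a solution is confined. Its interval of confinement contains a window $|t-t_0|\le T/2$ with $\sin\omega t_0=1$. Put $\psi=\omega(t-t_0)/2$, and let $\langle\cdot\rangle$ be the time average over this window with weight $\chi=\cos^8\psi$. Then $\langle\sin(\omega t+\varphi_n)\rangle=\frac45\cos\varphi_n$. The function
\[
\rho=\frac{\ddot\chi-\gamma\dot\chi}{\chi}=\frac{(7\tan\psi-1)(\tan\psi+1)}8\ge-\frac27
\]
has $\langle\rho\rangle=0$. With $y_n=\pi/2-\theta_n\in[0,\pi]$, integration by parts gives
\begin{equation}
\langle\ddot\theta_n+\gamma\dot\theta_n+\sin\theta_n\rangle=\langle\cos y_n-\rho y_n\rangle .
\label{test}
\end{equation}
Where $\rho\ge0$, we have $\cos y_n-\rho y_n\le1$. Elsewhere this quantity is at most the maximum of $\cos y+2y/7$ on $[0,\pi]$, which is attained at $y=\arcsin(2/7)$ and is below $1.042$. The set where $\rho<0$ lies in $\psi<1/7$. Since $\int\chi\,d\psi=35\pi/128$, its weight is at most $1/2+128/(245\pi)<2/3$. The average (\ref{test}) is therefore at most $1.028$. As $\tau'+\frac45\tau=1.0355$, Eq.~(\ref{array}) implies
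\begin{equation}
\kappa(L\langle\theta\rangle)_n\ge0.0075-0.32\,(1-\cos\varphi_n).
\label{super}
\end{equation}

The left side sums to zero over the array. For $k\le0.06$ the right side is positive at every site, which is a contradiction. For general $k$, apply $A_\eta$ with $\eta=10^{-3}$. Since $\kappa A_\eta L=\eta(1-A_\eta)$, the left side becomes at most $\eta\pi<0.0032$. At a site given by Lemma 2 with $\delta=10^{-2}$, the right side becomes at least $0.0043$. A confined solution can thus exist only in the exceptional event of Lemma 2. \hfill$\square$
\medskip

The states of Theorem 1 are also highly synchronous. We measure this by the averaged cross correlation of Ref.~\cite{Brandt},
\begin{equation}
C=\frac1{M(M-1)}\sum_{n\ne m}(e_n,e_m),\qquad e_n=\frac{\dot\theta_n}{|\dot\theta_n|_T},
\end{equation}
where $(\cdot,\cdot)$ and $|\cdot|_T$ are the $L^2$ product and norm on a fixed interval of length $T$. Since $s>0$, Eq.~(\ref{reduced}) shows that $|\dot\Theta|_T>0$. Let $e=\dot\Theta/|\dot\Theta|_T$, and let $\Pi$ be the projection orthogonal to $e$. In terms of the single-pendulum responses $X_\lambda=\tau S_\lambda\sin\omega t$ and $Y_\lambda=\tau S_\lambda\cos\omega t$, define
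\[
\beta(\lambda)=\frac{\mathrm{Var}(\cos\varphi)\,|\Pi\dot X_\lambda|_T^2
+\mathrm{Var}(\sin\varphi)\,|\Pi\dot Y_\lambda|_T^2}{|\dot\Theta|_T^2}.
\]
Averages of $C$ over the disorder are taken over the samples with $D\le D_0$.

\medskip\noindent\textbf{Theorem 5.} \emph{The state of Theorem 1 has $1-C\le K\Delta^2$. In particular, $\mathbb E(1-C)\le K/V\to0$ in Theorem 2(a), and $1-C\le Kl^2/\kappa$ in Theorem 3. For independent phases, if $\kappa/(\ln N)^{2/d}\to\infty$ and $\kappa/N^2\to0$, then}
\begin{equation}
\kappa^{d/2}\,\mathbb E(1-C)\to B(k)=\int_{\mathbb R^d}\beta(|y|^2)\,\frac{d^dy}{(2\pi)^d},
\label{B}
\end{equation}
\emph{with $0<B(k)<\infty$. For the orbits of Theorem 4(a), $B(k)\ge c\,(1-k)^{-2}$ with $c$ independent of $k\in[0.6,1)$.}
\medskip

\emph{Proof.} Let a bar denote the average over sites. Since the $e_n$ are unit vectors,
\[
1-C=\frac1{M-1}\sum_n|e_n-\bar e|_T^2 .
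\]
For small $D_0$, we have $e_n=e+\Pi\dot u_n/|\dot\Theta|_T+O(\|u_n\|^2)$. Equation (\ref{l2}) then gives $1-C\le K\Delta^2$, and the next two claims follow from Eq.~(\ref{hoeffding}) and from $\Delta\le D$. It also gives $|1-C-Z|\le KD\Delta^2$, where
\[
Z=\frac1{(M-1)|\dot\Theta|_T^2}\sum_n|\Pi(\dot v_n-\dot{\bar v})|_T^2\le K\Delta^2 .
\]
In the stated limit, $V=\kappa^{d/2}$. For any fixed small $\delta$, the event $D\ge\delta$ has probability $o(1/V)$ by Eq.~(\ref{hoeffding}), and both $C$ and $Z$ are bounded. On the complementary event, the error $KD\Delta^2$ has mean at most $K\delta/V$. Hence $\mathbb E(1-C)=\mathbb EZ+o(1/V)$.

The variables $\cos\varphi_n-s$ and $\sin\varphi_n$ are centered and mutually uncorrelated. Expanding $v=P^{-1}\xi$ in eigenvectors of $L$, we find
\[
\mathbb EZ=\frac1{M-1}\sum_{\mu\ne0}\beta(\lambda_\mu).
\]
As in Eq.~(\ref{v}), $(1+\lambda)S_\lambda g=g-S_\lambda Jg$. By Eq.~(\ref{S}), the continuous function $\beta$ is thus at most $K(1+\lambda)^{-2}$. The sum is a Riemann sum in $y=\pi\sqrt\kappa\,\mu/N$, and Eq.~(\ref{eig}) with dominated convergence gives Eq.~(\ref{B}).

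The same identity shows that $(1+\lambda)X_\lambda$ and $(1+\lambda)Y_\lambda$ tend to $\tau\sin\omega t$ and $\tau\cos\omega t$ as $\lambda\to\infty$. Since $\Pi$ removes only one direction, $\beta(\lambda)\ge c\,(1+\lambda)^{-2}|\dot\Theta|_T^{-2}$ for large $\lambda$. Thus $B(k)\ge c\,|\dot\Theta|_T^{-2}>0$. For the orbits of Theorem 4(a), this constant is uniform in $k$, because Eq.~(\ref{decay}) is uniform, $|\dot\Theta|\le(1+\tau'+\tau)/\gamma$, and both variances are bounded below. Finally, the energy balance $\gamma|\dot\Theta|_T^2=s\tau(\sin\omega t,\dot\Theta)$ gives $|\dot\Theta|_T\le Ks\le K(1-k)$. \hfill$\square$
\medskip

Both extremes of disorder are therefore unfavorable at the standard parameters. Very weak disorder cannot confine the array, and the coefficient $B(k)$ of the loss of synchrony diverges as the phases fill the circle. This is consistent with the optimum at intermediate disorder seen in Ref.~\cite{Brandt}, although it does not locate that optimum.

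In conclusion, an array with disordered driving forces follows an admissible orbit of one pendulum with a reduced drive when, and only when, the local averages of $e^{i\varphi_n}$ are close to the reduction factor everywhere. The simulations of Ref.~\cite{Brandt} treated a few fixed sizes, and the reduction of Ref.~\cite{Chacon} is approximate. Our results prove existence and stability for arbitrarily large arrays, with $C\to1$ at a coupling of the optimal order $(\ln N)^{2/d}$. They also show that, at any fixed coupling, confinement by independent phases is a finite-size effect.

Several questions remain open. The stability proved here is local, so other attractors may coexist with the periodic state. Below the threshold we exclude confined motion, but we do not prove that the motion is chaotic. We have not evaluated $K_\pm$, and for $k<0.6$ admissibility remains a hypothesis, to be checked on Eqs.~(\ref{reduced}) and (\ref{hill}).

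For applications such as Josephson junction arrays, where the coupling is fixed by fabrication but the drive can be shaped, these results suggest a design rule. With independent phases, the number of oscillators that can be controlled grows exponentially with $\kappa^{d/2}$ but is finite. With phases balanced over small blocks, one sufficiently strong coupling serves arrays of every size.

\end{document}
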